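\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness, regularity and global attractor for a two-dimensional
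Navier-Stokes-FENE-P system with stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the FENE-P model of a dilute polymer solution, with inertia and stress
diffusion, on the two-dimensional torus. The elastic stress becomes infinite when
the trace of the conformation tensor reaches the maximal extensibility $b$. For
large data, the available theory gives weak solutions only. Let $\eta$ be the
kinematic polymer viscosity and $\eps$ the stress diffusivity. Under the
condition $\eta b<2\eps$, we prove that weak solutions with finite energy and
initial conformation in $H^1$ are unique and become smooth at once, and that the
trace stays uniformly below $b$ after any positive time. No restriction is placed
on the size of the data or of the force, on the relaxation time, or on the
(positive) solvent viscosity. The solution semigroup has a smooth global attractor
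of finite fractal dimension. The proof uses a solution-dependent quadratic form,
coupling the stream function with the trace, for which the singular stress is
monotone. We also show that, for arbitrary coefficients, every weak solution is
smooth on an open set of times of full measure, and that this set is $(0,\infty)$
if $\eta b$ is small compared with the solvent viscosity. Regularity for all times
without any condition on the coefficients is left open.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35Q35, 35B41, 35B65, 35K67, 76A10.

\section{Introduction}
\label{sec:intro}

On the torus $\Omega=\mathbb R^2/(2\pi\mathbb Z)^2$ we study the system
\begin{align}
\label{NS}
 & u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=\frac\eta\lambda\dive(fA)+g,
   \qquad \dive u=0,\\
\label{conf}
 & A_t+(u\cdot\nabla)A-\eps\Delta A+\frac1\lambda(fA-I)=(\nabla u)A+A(\nabla u)^T,\\
\label{pet}
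 & f=\frac{b}{b-\tr A}.
\end{align}
Here $u$ and $p$ are the velocity and the pressure of a dilute polymer solution,
$g$ is a body force, and the symmetric nonnegative matrix $A$ is the conformation
tensor of the polymer chains. The positive constants $\nu$ and $\eta$ are the
kinematic viscosities of solvent and polymer, $\lambda$ is the relaxation time,
$\eps$ is the stress diffusivity, and $b$ is the squared maximal length of a chain.

This is the FENE-P model, that is, Peterlin's closure of the kinetic theory of
finitely extensible dumbbells \cite{BCAH}. The term $\eps\Delta A$ accounts for
the diffusion of the centres of mass \cite{EL} and is commonly used in simulations
\cite{SB}. Setting $f\equiv1$ gives the Oldroyd-B model, whose chains can be
stretched without bound. The singular factor \eqref{pet} is meant to enforce
$\tr A<b$, and a basic question is whether it does so at every point and time.

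For $\eps=0$, global weak solutions were constructed by Masmoudi \cite{Ma}. For
$\eps>0$, Barrett and Boyaval \cite{BB} obtained global weak solutions in planar
domains as limits of a finite element scheme. See also \cite{BS} for a
compressible version and \cite{Pe} for recent schemes respecting the constraint.
Much more is known when the stress is not singular. Constantin and Kliegl
\cite{CK} proved global regularity for the planar diffusive Oldroyd-B system, and
\cite{WZZ} treats an initial-boundary value problem for its creeping version.
Classical solutions for Peterlin models with infinitely extensible springs are
given in \cite{LMNR}. For a planar model of Oldroyd-B/Giesekus type,
well-posedness is proved in \cite{BMR}, and a finite-dimensional attractor is
constructed in \cite{Pr}. We know of no uniqueness or global regularity theorem
for \eqref{NS}--\eqref{pet} with large data.

The difficulty is the following. The trace of \eqref{conf} bounds $f$ by
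$\lambda|\nabla u|$ in $L^q$, and \eqref{NS} bounds $\nabla u$ by
$\eta bf/(\lambda\nu)$. Neither step gains any regularity, and the coupling has a
sign only for $q=2$. Moreover, the monotonicity of $f$ is of no direct use for
the difference of two solutions, because $f$ also acts on the velocity and on
the traceless part of $A$.

Our main result is that, if $\eta b<2\eps$, the system is globally well posed for
large data, its solutions are smooth for $t>0$, and $\tr A$ is uniformly separated
from $b$ after any positive time. We measure the difference of two solutions by a
quadratic form which mixes the stream function with $\tr A$ and depends on one of
the solutions. For this form the singular terms add up to a nonnegative quantity,
and the second-order cross terms cancel. Applied to time translates, the
resulting estimate bounds the time derivatives. It follows that $f$ is bounded in
$L^2$ and $A$ in $H^2$ at each time, and in two dimensions this forces $f$ to be
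bounded.

Several ingredients come from earlier work. The free energy is due to Hu and
Leli\`evre \cite{HL}. Estimating differences one derivative below the energy
level is a known route to uniqueness in two dimensions, see \cite{LTX}, and
solution-dependent norms serve this purpose for the Cahn-Hilliard equation in
\cite{CGGG}. Elgindi and Rousset \cite{ER} combine the vorticity with a
zero-order transform of the stress for Oldroyd-B type models. The idea of
adapting a quadratic form to a monotone feedback is that of the
Kalman-Yakubovich-Popov lemma \cite{Kh}. Trudinger's inequality is used to obtain
separation from a logarithmic singularity in \cite{MZ}.

We do not solve the problem for all values of the coefficients, and we treat only
periodic flows. When $\eta b\ge2\eps$, we prove global regularity if $\eta b/\nu$
is small, and otherwise only regularity on an open set of times of full measure.

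\smallskip
\noindent
Section~\ref{sec:main} contains the hypotheses and the statements.
In Section~\ref{sec:apriori} we construct local solutions and derive the estimates
that hold for all coefficients. The stability estimate is proved in
Section~\ref{sec:stab}. In Section~\ref{sec:smooth} it is used to obtain
separation, well-posedness and the attractor. Section~\ref{sec:other} deals with
the remaining coefficients.

\section{Assumptions and main results}
\label{sec:main}

We write $H=L^2(\Omega)$ and $V=H^1(\Omega)$ for scalar, vector and matrix fields
alike. The scalar product and the norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$,
and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. Matrices carry the Frobenius
product $X:Y$, and $X^\circ=X-\frac12(\tr X)I$. Our conventions are
$(\nabla u)_{ij}=\partial_ju_i$ and $(\dive X)_i=\sum_j\partial_jX_{ij}$.

The subspaces of $H$ and $V$ of divergence-free vector fields with zero mean are
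$\bH$ and $\bV$. Each $U\in\bV'$ can be written as
$U=\nabla^\perp\phi=(-\partial_2\phi,\partial_1\phi)$ for exactly one $\phi\in H$
with zero mean. We equip $\bV'\times H$ with the norm
\begin{equation}\label{star}
 \|(U,Z)\|_*^2:=\|\phi\|^2+\|Z\|^2 .
\end{equation}
The set of admissible conformations is
\[
 \mathbb K:=\{A\in\mathbb R^{2\times2}:\ A=A^T\ge0,\ \tr A<b\}.
\]
For $A\in\mathbb K$ one has $|A|\le b$, $|A^\circ|\le b/\sqrt2$, $f\ge1$ and
$f\tr A=b(f-1)$.

The letters $c,c_0,c_1,\dots$ denote positive constants depending only on the
coefficients and on $g$. The letters $Q,Q_k$ denote increasing functions with the
same dependence. Both $c$ and $Q$ may change from line to line.

\smallskip\noindent
{\bf Assumption (A1).} The constants $\nu,\eta,\lambda,\eps,b$ are positive. The
force $g\in C^\infty(\Omega;\mathbb R^2)$ has zero mean and does not depend on time.

\smallskip\noindent
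{\bf Assumption (A2).} The coefficients satisfy
\begin{equation}\label{key}
 \kappa:=\frac{\eta b}{2}<\eps .
\end{equation}

\begin{definition}\label{def:weak}
A \emph{weak solution} on $[0,T]$ is a pair $(u,A)$ such that $A\in\mathbb K$
almost everywhere,
\begin{gather*}
 u\in L^2(0,T;\bV)\cap H^1(0,T;\bV'),\qquad
 A\in L^2(0,T;V)\cap H^1(0,T;V'),\\
 f\in L^2(0,T;H),
\end{gather*}
and \eqref{NS}, \eqref{conf} hold in $\bV'$ and $V'$, respectively, for almost
every time. It is \emph{global} if this is true for every $T>0$.
\end{definition}

\noindent
{\bf Phase space.} We take initial data in
\[
 \cX:=\big\{(u,A)\in\bH\times V:\ A\in\mathbb K\text{ a.e.},\ \log f\in L^1(\Omega)\big\}.
\]
We denote by $\cX_R$ the subset on which $\|u\|+\|A\|_V+\|\log f\|_1\le R$.
The trace of an element of $\cX$ need not be bounded away from $b$.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Every $(u_0,A_0)\in\cX$ is the initial value of
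exactly one global weak solution. This solution is of class $C^\infty$ in
$\Omega\times(0,\infty)$. If $(u_0,A_0)\in\cX_R$, then for all $k\in\mathbb N$ and
$\tau\in(0,1]$,
\begin{equation}\label{smooth}
 \|(u,A)(t)\|_{H^k}+\|f(t)\|_\infty\le Q_k(R,\tau^{-1})\qquad\text{for all }t\ge\tau .
\end{equation}
In particular, $\tr A\le b-\delta$ in $\Omega\times[\tau,\infty)$ for some
$\delta=\delta(R,\tau)>0$. Moreover, there are constants $R_k$ independent of the
data, and a time $T_1(R)$ independent of $k$, such that
\begin{equation}\label{absorb}
 \|(u,A)(t)\|_{H^k}+\|f(t)\|_\infty\le R_k\qquad\text{for all }t\ge T_1(R).
\end{equation}
Finally, the difference $(U,Z)$ of two solutions starting in $\cX_R$ satisfies
\begin{equation}\label{lip}
 \|(U,Z)(t)\|_*^2+\int_0^t\big(\|U\|^2+\|Z\|_V^2\big)\le Q(R,t)\,\|(U,Z)(0)\|_*^2 .
\end{equation}
\end{theorem}

Any weak solution belongs to $\cX$ at almost every time. Hence, under (A2), all
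weak solutions are smooth for $t>0$, also when $A_0\notin V$.

\begin{remark}\label{rem:Re}
In the dimensionless form of \cite{BB}, with Reynolds number $\mathrm{Re}$,
Weissenberg number $\mathrm{Wi}$, polymer viscosity fraction $e\in(0,1)$ and
diffusivity $\alpha$, one has $\nu=(1-e)/\mathrm{Re}$, $\eta=e/\mathrm{Re}$,
$\lambda=\mathrm{Wi}$ and $\eps=\alpha$. Thus \eqref{key} reads
$\mathrm{Re}>eb/(2\alpha)$, and $\mathrm{Wi}$ is arbitrary. This is a real
restriction: in actual polymer solutions $\alpha$ is very small and $b$ is large.
\end{remark}

Theorem~\ref{thm:main} defines a semigroup $S(t)$ on $\cX$, whose long-time
behaviour is described next.

\begin{theorem}\label{thm:attr}
Assume {\rm(A1)} and {\rm(A2)}. There is a nonempty set $\cA\subset\cX$, compact
in $C^\infty(\Omega)$, such that $S(t)\cA=\cA$ for all $t\ge0$ and
\[
 \lim_{t\to\infty}\ \sup_{z\in\cX_R}\ \inf_{z'\in\cA}\|S(t)z-z'\|_{H^k}=0
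 \qquad\text{for all }R\text{ and }k .
\]
The factor $f$ is uniformly bounded on $\cA$, and $\cA$ has finite fractal
dimension in $\bV'\times H$.
\end{theorem}

The last statement does not use (A2). We call a datum \emph{regular} if
$(u_0,A_0)\in\bV\times H^{3/2}(\Omega)$, $A_0=A_0^T\ge0$ and $\max\tr A_0<b$.

\begin{theorem}\label{thm:other}
Assume {\rm(A1)}.
\begin{itemize}
\item[\rm(i)] For every global weak solution there is an open set
$\mathcal O\subset(0,\infty)$, with complement of measure zero, such that the
solution is smooth and $\tr A<b$ everywhere in $\Omega\times\mathcal O$.
\item[\rm(ii)] There is an absolute constant $c_*>0$ such that, if
$\eta b\le c_*\nu$, one can take $\mathcal O=(0,\infty)$. In this case every
regular datum is the initial value of exactly one global weak solution.
\end{itemize}
\end{theorem}

We close the section by recalling the tools that will be needed. First, we use the
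inequalities of Ladyzhenskaya, Gagliardo-Nirenberg and Trudinger \cite{Tr}:
\begin{equation}\label{ineq}
 \|v\|_4^2\le c\|v\|\|v\|_V,\qquad
 \|\nabla v\|_4^2\le c\|v\|_\infty\|\Delta v\|,\qquad
 \io e^{4v}\le c\,e^{c\|v\|_V^2}.
\end{equation}
Next, let $\mathbb P$ be the Leray projector and let
$\Sigma=\Omega\times(t_0,t_1)$, with $t_1-t_0\le1$. If
$v_t-\nu\Delta v=\mathbb P\dive X$ and $v(t_0)=0$, then
\begin{equation}\label{maxreg}
 \nu\|\nabla v\|_{L^q(\Sigma)}\le M_q\|X\|_{L^q(\Sigma)},\qquad
 \|v\|_{L^{12}(\Sigma)}\le c\|X\|_{L^3(\Sigma)},
\end{equation}
where $M_q$ depends only on $q\in(1,\infty)$. These are the classical estimates
for heat potentials \cite[Ch.~IV]{LSU}, combined with the boundedness of Riesz
transforms in $L^q$. Finally, we need a criterion for finite dimension, see
\cite{MP}.

\begin{lemma}\label{lem:dim}
Let $E_1\subset E_0$ be Banach spaces with compact embedding, and let
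$\mathcal C\subset E_0$ be bounded. Suppose that $L:\mathcal C\to E_1$ is
Lipschitz from the norm of $E_0$ to that of $E_1$, and that
$\mathcal C\subset L\mathcal C$. Then $\mathcal C$ has finite fractal dimension
in $E_0$.
\end{lemma}

\section{Local solutions, a priori estimates and dissipativity}
\label{sec:apriori}

In this section only (A1) is assumed. We set $\sigma:=\tr A$. The trace of
\eqref{conf} is
\begin{equation}\label{trace}
 \sigma_t+u\cdot\nabla\sigma-\eps\Delta\sigma+\frac b\lambda f
 =2A:\nabla u+\frac{b+2}\lambda .
\end{equation}

\subsection{Integrability of weak solutions}

With a solution we associate the function of time
\begin{equation}\label{m}
 m:=1+\|u\|_4^4+\|\nabla u\|^2+\|f\|^2+\|\Delta A\|^2 .
\end{equation}

\begin{lemma}\label{lem:m}
If $(u,A)$ is a weak solution on $[0,T]$ with $A(0)\in V$, then
$A\in H^1(0,T;H)\cap L^2(0,T;H^2)$ and $m\in L^1(0,T)$. Moreover,
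\begin{equation}\label{m2}
 \|\nabla A\|_4^4+\|(u_t,A_t)\|_*^2\le c\,m .
\end{equation}
\end{lemma}

\begin{proof}
Since $u\in C([0,T];\bH)\cap L^2(0,T;\bV)$, we have $u\in L^4(0,T;L^4)$. Regard
\eqref{conf} as the linear equation $A_t+(u\cdot\nabla)A-\eps\Delta A=G$, with
given $G\in L^2(0,T;H)$. Its solution is unique in $L^2(0,T;V)\cap H^1(0,T;V')$,
by the energy identity. Testing its Galerkin approximations by $-\Delta A$ and
using
\[
 \|(u\cdot\nabla)A\|\le c\|u\|_4\|\nabla A\|^{1/2}\|\Delta A\|^{1/2},
\]
we find that this solution has the stated regularity. Estimate \eqref{m2} follows
from \eqref{ineq}, the bound $|A|\le b$, and the equations.
\end{proof}

\subsection{Regular solutions}
\label{subsec:reg}

After applying $\mathbb P$ to \eqref{NS}, the problem is a semilinear heat system.
Its nonlinearity is Lipschitz from $\bV\times H^{3/2}$ to $H^{-1/2}\times H$ on
each bounded set on which $\sigma\le b-\delta$. The heat semigroup recovers $3/2$
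derivatives at the integrable cost $t^{-3/4}$. By the contraction principle (see
\cite[Ch.~3]{He}), a regular datum therefore generates a unique maximal mild
solution
\[
 (u,A)\in C([0,T_*);\bV\times H^{3/2}),\qquad A=A^T,\qquad\sigma<b .
\]
It depends continuously on the datum, and $T_*$ is bounded below in terms of the
norm of the datum and of $\|f(0)\|_\infty$. We call it a \emph{regular solution}.

\begin{lemma}\label{lem:boot}
Let a regular solution satisfy $\|u\|_V+\|A\|_V+\|A\|_\infty+\|f\|_\infty\le M$ on
$[t_0,t_1)$. Then, for all $k\in\mathbb N$ and $\tau\in(0,1]$,
\[
 \|(u,A)(t)\|_{H^k}\le Q_k(M,\tau^{-1})\qquad\text{for }t_0+\tau\le t<t_1 .
\]
\end{lemma}

\begin{proof}
All nonlinear terms are bounded in $L^{8/5}\subset H^{-1/4}$. Duhamel's formula
then bounds $(u,A)$ in $H^{3/2}$ after an arbitrarily short time. Suppose now that
$(u,A)$ is bounded in $H^s$, with $s\ge3/2$. Since $H^s$ is an algebra acting on
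$H^{s-1}$, and $A\mapsto fA$ is smooth near the range of $A$, the nonlinear terms
are bounded in $H^{s-1}$. Hence $(u,A)$ is bounded in $H^{s+1/2}$ after a further
short time. Finitely many steps give the claim.
\end{proof}

Regular solutions are thus smooth for $t>0$. For smooth data the same argument
needs no waiting time, and gives smoothness up to $t=0$.

We check that $A\ge0$. By mollification and continuous dependence we may assume
that the data are smooth. With $F=\nabla u-\frac{f}{2\lambda}I$, equation
\eqref{conf} reads
\[
 (\partial_t+u\cdot\nabla-\eps\Delta)A=FA+AF^T+\lambda^{-1}I .
\]
Fix $T<T_*$, a number $K>2\max_{\Omega\times[0,T]}|F|$ and $\delta>0$, and set
$A_\delta=A+\delta e^{Kt}I$. Suppose that $A_\delta$ fails to be positive definite
at a first time $t\le T$, at some point, with unit null vector $z$. At that point
$z\cdot[(\partial_t+u\cdot\nabla-\eps\Delta)A_\delta]z\le0$. By the equation, the
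same quantity is at least $\delta e^{Kt}(K-2|F|)>0$, which is a contradiction.
Letting $\delta\to0$, we conclude that regular solutions take values in
$\mathbb K$.

\subsection{Dissipative estimates}
\label{subsec:energy}

Consider a regular solution starting in $\cX_R$. We test \eqref{NS} by $u$ and
\eqref{trace} by $\eta f/(2\lambda)$. The terms containing $fA:\nabla u$ cancel.
Since $f\,\mathrm d\sigma=b\,\mathrm d\log f$, the nonnegative functional
\[
 \cE:=\frac12\|u\|^2+\frac{\eta b}{2\lambda}\io\log f
\]
satisfies
\[
 \ddt\cE+\nu\|\nabla u\|^2+\frac{\eta\eps b}{2\lambda}\|\nabla\log f\|^2
 +\frac{\eta b}{2\lambda^2}\|f\|^2=(g,u)+\frac{\eta(b+2)}{2\lambda^2}\io f .
\]
The inequalities of Poincar\'e and Young give
\begin{equation}\label{energy}
 \ddt\cE+c_0\big(\|\nabla u\|^2+\|f\|^2\big)\le c .
\end{equation}
Next we test \eqref{conf} by $-\Delta A$. An integration by parts and \eqref{ineq}
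show that
\[
 |((u\cdot\nabla)A,\Delta A)|\le\|\nabla u\|\|\nabla A\|_4^2\le c\|\nabla u\|\|\Delta A\| .
\]
As $|A|\le b$ and $f\ge1$, we obtain
\begin{equation}\label{H1}
 \ddt\|\nabla A\|^2+\eps\|\Delta A\|^2\le c\big(\|\nabla u\|^2+\|f\|^2\big).
\end{equation}
Note that $\log f\le f^2$ and $\|\nabla A\|\le\|\Delta A\|$. Hence, for a small
fixed $\delta>0$, the functional $\cE_1:=\cE+\delta\|\nabla A\|^2$ satisfies
\[
 \ddt\cE_1+c_1\big(\cE_1+\|\nabla u\|^2+\|f\|^2+\|\Delta A\|^2\big)\le c .
\]
Gr\"onwall's lemma and $\|u\|_4^4\le c\|u\|^2\|\nabla u\|^2$ now yield
\begin{equation}\label{diss}
 \cE_1(t)+\int_t^{\min\{t+1,T_*\}}m\le Q(R)e^{-c_1t}+c\qquad\text{for }0\le t<T_* .
\end{equation}
Finally, we test \eqref{NS} by $-\Delta u$. The convective term vanishes on the
two-dimensional torus, so that
\begin{equation}\label{enstr}
 \ddt\|\nabla u\|^2+\nu\|\Delta u\|^2\le c\big(1+\|f\|_\infty^4\|\nabla A\|^2\big).
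\end{equation}

\begin{lemma}\label{lem:cont}
For every $T<T_*$, a regular solution is a weak solution on $[0,T]$, and
$\nabla u\in L^4(0,T;L^4)$. If $T_*<\infty$, then $\|f(t)\|_\infty$ is unbounded
as $t\nearrow T_*$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{diss}, \eqref{enstr} and \eqref{ineq}.
Suppose that $T_*<\infty$ and that $f$ is bounded. The same estimates bound
$(u,A)$ in $V\times V$ on $[0,T_*)$, and Lemma~\ref{lem:boot} bounds it in $H^2$
near $T_*$. The solution can then be continued beyond $T_*$, a contradiction.
\end{proof}

\subsection{Pointwise bounds for the singular factor}

The following lemma concerns a fixed time and does not use the equations.

\begin{lemma}\label{lem:sep}
Let $0\le\sigma<b$ almost everywhere in $\Omega$, and let $f=b/(b-\sigma)$. Then
\begin{align}
\label{sepa}
 \|f\|_\infty&\le Q\big(\|\sigma\|_{C^{1/2}}+\|f\|_4\big),\\
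\label{sepb}
 \|f\|_\infty&\le Q\big(\|\sigma\|_{H^2}+\|f\|\big),
\end{align}
whenever the norms on the right are finite.
\end{lemma}

\begin{proof}
Let $K=1+\|\sigma\|_{C^{1/2}}$, and let $y_0\ge0$ be the minimum of $b-\sigma$. At
distance $r$ from a minimum point, $(b-\sigma)^4\le8(y_0^4+K^4r^2)$. Therefore
\[
 b^{-4}\|f\|_4^4\ge\int_0^1\frac{2\pi r\,\mathrm dr}{8(y_0^4+K^4r^2)}
 =\frac{\pi}{8K^4}\log\Big(1+\frac{K^4}{y_0^4}\Big).
\]
This gives a positive lower bound for $y_0$, which is \eqref{sepa}.

For \eqref{sepb}, set $f_n=\min\{f,n\}$. This is a Lipschitz function of $\sigma$,
and
\[
 b\|\nabla\log f_n\|^2=(\nabla f_n,\nabla\sigma)\le\|f\|\|\Delta\sigma\|,
 \qquad \|\log f_n\|\le\|f\| .
\]
Trudinger's inequality and monotone convergence bound $\|f\|_4$. Since
$H^2\subset C^{1/2}$, we can apply \eqref{sepa}.
\end{proof}

\section{The stability estimate}
\label{sec:stab}

\begin{proposition}\label{prop:stab}
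Assume {\rm(A1)} and {\rm(A2)}. Let $(u_i,A_i)$, $i=1,2$, be weak solutions on
$[s,t]$, and let $m_i$ be the corresponding functions \eqref{m}. Suppose that the
first solution is smooth in $\Omega\times[s,t]$ and that $A_2(s)\in V$. Then
$U=u_1-u_2$ and $Z=A_1-A_2$ satisfy
\begin{equation}\label{stab}
 \|(U,Z)(t)\|_*^2+\int_s^t\big(\|U\|^2+\|Z\|_V^2\big)
 \le c\exp\Big(c\int_s^t(m_1+m_2)\Big)\|(U,Z)(s)\|_*^2 .
\end{equation}
\end{proposition}

The rest of the section is the proof. We write $m=m_1+m_2$, which is integrable
by Lemma~\ref{lem:m}. The smoothness of the first solution only serves to justify
the computations. No constant depends on it.

\subsection{The equations for the difference}

Set $N_i=\frac12I+b^{-1}A_i^\circ$. Since $f_i(b-\tr A_i)=b$, we have
$f_iA_i=bf_iN_i-\frac b2I$. With $N:=N_1$, it follows that
\begin{equation}\label{split}
 f_1A_1-f_2A_2=b(f_1-f_2)N+f_2Z^\circ,\qquad \tr N=1,\qquad|N^\circ|\le\frac1{\sqrt2}.
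\end{equation}
Let $\cR$ be the Fourier multiplier from scalar to matrix fields with symbol
$k^\perp\otimes k/|k|^2$, where $k^\perp=(-k_2,k_1)$, and with value $0$ at $k=0$.
It is bounded in $L^q$ for $1<q<\infty$. If $U=\nabla^\perp\phi$ and $X$ is a
matrix field, then
\[
 \nabla U=\cR\Delta\phi,\qquad \Delta^{-1}\nabla^\perp\cdot\dive X=\cR^*X .
\]
With $a=\sqrt{\eta/(2b)}$ we define
\[
 \theta:=a\tr Z,\qquad \xi:=\frac{ab}{\lambda}(f_1-f_2),\qquad
 \cJ v:=2ab\,N:\cR v ,
\]
so that $\cJ^*v=2ab\,\cR^*(vN)$. As $f$ is an increasing function of the trace,
\begin{equation}\label{mono}
 \xi\theta\ge0\qquad\text{almost everywhere.}
\end{equation}
The symbol of $\cR$ is traceless, and for $k\ne0$ its symmetric part has norm
$1/\sqrt2$. By \eqref{split} and Plancherel's theorem,
$\|N:\cR v\|\le\frac12\|v\|$. Thus
\begin{equation}\label{normJ}
 \|\cJ\|_{\mathcal L(H)}^2\le a^2b^2=\kappa .
\end{equation}
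Both $\cJ$ and $\cJ^*$ have norm at most $c$ in $L^4$.

We subtract the equations for the two solutions and apply
$\Delta^{-1}\nabla^\perp\cdot$ to the momentum equation. Using $2a^2b=\eta$ and
$A_1:\nabla U=bN:\nabla U$, we obtain
\begin{align}
\label{dphi}
 &\phi_t-\nu\Delta\phi-\cJ^*\xi=\cR^*X_1,\\
\label{dZ}
 &Z_t-\eps\Delta Z+a^{-1}\xi N=(\nabla U)A_1+A_1(\nabla U)^T+X_2,\\
\label{dtheta}
 &\theta_t-\eps\Delta\theta-\cJ\Delta\phi+\xi=a\tr X_2 .
\end{align}
Here \eqref{dtheta} is $a$ times the trace of \eqref{dZ}, and
\begin{align*}
 X_1&=\eta\lambda^{-1}f_2Z^\circ-u_1\otimes U-U\otimes u_2,\\
 X_2&=-(u_2\cdot\nabla)Z-(U\cdot\nabla)A_1+(\nabla u_2)Z+Z(\nabla u_2)^T
      -\lambda^{-1}f_2Z^\circ .
\end{align*}
By Lemma~\ref{lem:m}, every term in \eqref{dphi}--\eqref{dtheta} belongs to
$L^2(s,t;H)$.

\subsection{Choice of the test functions}

Let $\mu:=\nu+\eps$, and define $(w,h)$ by
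\begin{equation}\label{wh}
 \begin{pmatrix}\phi\\ \theta\end{pmatrix}
 =\cG\begin{pmatrix}w\\ h\end{pmatrix},\qquad
 \cG:=\begin{pmatrix}\mu&-\cJ^*\\ -\cJ&1\end{pmatrix}.
\end{equation}
By \eqref{normJ} and $\kappa<\mu$, the symmetric operator $\cG$ is bounded and
coercive on $H\times H$, with constants depending only on the coefficients. Since
$N$ is smooth, $\cG^{-1}$ is a $C^1$ function of time in the operator norm, and
difference quotients in \eqref{wh} show that it is bounded on $V\times V$. Hence
$w,h\in H^1(s,t;H)\cap L^2(s,t;V)$. The remaining part of $Z$ is
\[
 B:=Z-(\tr Z)N,\qquad\text{so that}\quad Z=B+a^{-1}\theta N .
\]
We put
\begin{gather*}
 \cY:=\|w\|^2+\|h\|^2+\|B\|^2,\qquad
 \cD:=\|w\|_V^2+\|h\|_V^2+\|B\|_V^2,\\
 \Theta:=(m\cY\cD)^{1/4}.
\end{gather*}
The quantity $\cY$ is equivalent to $\|(U,Z)\|_*^2$.

Let $\cJ_j$ and $\cJ_t$ be defined as $\cJ$, with $\partial_jN$ and $N_t$ in place
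of $N$. Then
\begin{equation}\label{comm}
 \partial_j\cJ v=\cJ\partial_jv+\cJ_jv,\qquad
 \partial_j\cJ^*v=\cJ^*\partial_jv+\cJ_j^*v ,
\end{equation}
and \eqref{m2} gives $\|\cJ_jv\|+\|\cJ_j^*v\|\le c\,m^{1/4}\|v\|_4$. By
Ladyzhenskaya's inequality, the $L^4$ norms of $w$, $h$ and $B$ are at most
$c(\cY\cD)^{1/4}$. The functions $\phi,\theta,Z$ are obtained from $w,h,B$ by
applying $\cJ$, $\cJ^*$ and multiplication by $N$. Therefore
\begin{equation}\label{basic}
 m^{1/4}\|v\|_4\le c\,\Theta,\qquad\|\nabla v\|\le c\,(\cD^{1/2}+\Theta)
 \qquad\text{for }v\in\{w,h,B,\phi,\theta,Z\}.
\end{equation}
For $\phi$ we have, more precisely,
\begin{equation}\label{Ubound}
 \|U\|=\|\nabla\phi\|\le c\big(\|\nabla w\|+\|\nabla h\|+\Theta\big).
\end{equation}
H\"older's inequality and \eqref{basic} yield
\begin{align}\nonumber
 \|X_1\|_{4/3}+\|X_2\|_{4/3}
 &\le c\,m^{1/4}\big(\|\nabla\phi\|+\|\nabla Z\|\big)+c\,m^{1/2}\|Z\|_4\\
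\label{X}
 &\le c\,m^{1/4}(\cD^{1/2}+\Theta).
\end{align}
Below, $\mathrm{Rem}$ stands for any quantity such that
\[
 |\mathrm{Rem}|\le c\,\Theta(\cD^{1/2}+\Theta).
\]

\subsection{Stream function and trace}

Let $\cY_0:=(\phi,w)+(\theta,h)$, which is equivalent to $\|w\|^2+\|h\|^2$. From
$(\cG^{-1})_t=-\cG^{-1}\cG_t\cG^{-1}$ we get
\[
 \frac12\ddt\cY_0=(\phi_t,w)+(\theta_t,h)+(\cJ_tw,h),
\]
and $|(\cJ_tw,h)|\le c\|N_t\|\|w\|_4\|h\|_4\le c\,\Theta^2$ by \eqref{m2}.

We test \eqref{dphi} by $w$ and \eqref{dtheta} by $h$, and add the results. By
\eqref{wh} and \eqref{mono}, the singular terms give
\[
 (\xi,h)-(\cJ^*\xi,w)=(\xi,h-\cJ w)=(\xi,\theta)\ge0 .
\]
The right-hand sides give $(X_1,\cR w)+a(\tr X_2,h)=\mathrm{Rem}$, by \eqref{X}
and \eqref{basic}. Hence
\begin{equation}\label{Y0a}
 \frac12\ddt\cY_0+\nu(\nabla\phi,\nabla w)+\eps(\nabla\theta,\nabla h)
 +(\nabla\phi,\nabla\cJ^*h)\le\mathrm{Rem}.
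\end{equation}
Now insert \eqref{wh} and \eqref{comm}. Each term containing $\cJ_jw$ or
$\cJ_j^*h$ is a remainder, because these functions have norm at most $c\,\Theta$
in $H$. Writing $w_j=\partial_jw$ and $h_j=\partial_jh$, we are left with the sum
over $j=1,2$ of
\begin{align*}
 &\nu(\mu w_j-\cJ^*h_j,w_j)+\eps(h_j-\cJ w_j,h_j)+(\mu w_j-\cJ^*h_j,\cJ^*h_j)\\
 &\qquad=\nu\mu\|w_j\|^2+\eps\|h_j\|^2-\|\cJ^*h_j\|^2+(\mu-\nu-\eps)(\cJ w_j,h_j).
\end{align*}
The last term vanishes by the choice of $\mu$. In view of \eqref{normJ},
inequality \eqref{Y0a} becomes
\begin{equation}\label{Y0}
 \frac12\ddt\cY_0+\nu\mu\|\nabla w\|^2+(\eps-\kappa)\|\nabla h\|^2\le\mathrm{Rem}.
\end{equation}

\subsection{The remaining components and conclusion}

We test \eqref{dZ} by the symmetric matrix $Y:=B-(N:B)I$. For every matrix $X$,
\begin{equation}\label{dual}
 X:Y=\big(X-(\tr X)N\big):B .
\end{equation}
In particular $N:Y=0$, so the singular term drops out. By \eqref{dual},
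\[
 (Z_t,Y)=\frac12\ddt\|B\|^2+\big((\tr Z)N_t,B\big)=\frac12\ddt\|B\|^2+\mathrm{Rem}.
\]
In the same way,
\begin{align*}
 (\nabla Z,\nabla Y)&=\|\nabla B\|^2+\sum_j\Big[\big((\tr Z)\partial_jN,\partial_jB\big)
 -\big(\partial_j\tr Z,\partial_jN:B\big)\Big]\\
 &=\|\nabla B\|^2+\mathrm{Rem},
\end{align*}
and $(X_2,Y)=\mathrm{Rem}$. The stretching terms contribute
\[
 2(\nabla U,YA_1)=-2\big(U,\dive(YA_1)\big)\le c\|U\|\big(\|\nabla B\|+\Theta\big).
\]
Using \eqref{Ubound} and Young's inequality, we arrive at
\begin{equation}\label{B}
 \frac12\ddt\|B\|^2+\frac\eps2\|\nabla B\|^2
 \le c_2\big(\|\nabla w\|^2+\|\nabla h\|^2\big)+\mathrm{Rem}.
\end{equation}

By (A2), the number $\delta:=\min\{\nu\mu,\eps-\kappa\}/(2c_2)$ is positive. We add
$\delta$ times \eqref{B} to \eqref{Y0}. The functional
$\cY_1:=\cY_0+\delta\|B\|^2$ is equivalent to $\cY$ and satisfies
\begin{align*}
 \ddt\cY_1+2c_3\cD
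 &\le c\,\cY+c\,(m\cY)^{1/4}\cD^{3/4}+c\,(m\cY)^{1/2}\cD^{1/2}\\
 &\le c_3\cD+c\,m\cY_1 .
\end{align*}
Moreover, \eqref{basic} gives $\|U\|^2+\|Z\|_V^2\le c(\cD+m\cY_1)$. Gr\"onwall's
lemma now yields \eqref{stab}, and Proposition~\ref{prop:stab} is proved.

\begin{remark}
A formal computation explains the threshold \eqref{key}. Take $N$ constant and
drop $X_1$ and $X_2$. Let $K\in[0,\kappa]$ be the value of the symbol of
$\cJ^*\cJ$ at the wave vector $k$. Eliminating $\phi$ from \eqref{dphi} and
\eqref{dtheta} at time frequency $\omega$ gives
\[
 \hat\xi=-\frac{(i\omega+\eps|k|^2)(i\omega+\nu|k|^2)}{i\omega+(\nu+K)|k|^2}\,\hat\theta .
\]
The real part of the fraction tends to $(\eps-K)|k|^2$ as $|\omega|\to\infty$. So
for $\kappa>\eps$ one should not expect an estimate based on \eqref{mono} alone.
This does not show that singularities occur in that range.
\end{remark}

\section{Separation, well-posedness and construction of the attractor}
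\label{sec:smooth}

Throughout this section (A1) and (A2) are assumed.

\subsection{Uniform bounds for regular solutions}

Consider a regular solution starting in $\cX_R$, and let $0<s<t<T_*$. We apply
\eqref{stab} to the solution and its translate by a small time $r$, divide by
$r^2$ and let $r\to0$. Together with \eqref{m2}, this gives
\[
 \|(u_t,A_t)(t)\|_*^2\le c\exp\Big(c\int_s^tm\Big)\,m(s).
\]
For $\tau\in(0,1]$ and $\tau\le t<T_*$, we average over $s\in(t-\tau,t)$:
\begin{equation}\label{dt}
 \|(u_t,A_t)(t)\|_*^2\le\frac c\tau\,\mathcal M\,e^{c\mathcal M},\qquad
 \mathcal M:=\int_{t-\tau}^tm .
\end{equation}
We now read \eqref{energy} and \eqref{H1} at the fixed time $t$. We have
\begin{gather*}
 \Big|\ddt\cE\Big|=\Big|(u_t,u)+\frac{\eta}{2\lambda}(f,\sigma_t)\Big|
 \le c\|(u_t,A_t)\|_*\big(\|\nabla u\|+\|f\|\big),\\
 \Big|\ddt\|\nabla A\|^2\Big|\le2\|A_t\|\|\Delta A\| .
\end{gather*}
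By Young's inequality, therefore,
\begin{equation}\label{ell}
 \|\nabla u\|^2+\|f\|^2+\|\Delta A\|^2\le c\big(1+\|(u_t,A_t)\|_*^2\big).
\end{equation}
Combining \eqref{dt}, \eqref{ell} and \eqref{sepb}, we obtain
\begin{equation}\label{sep}
 \|u(t)\|_V+\|A(t)\|_{H^2}+\|f(t)\|_\infty\le Q(\mathcal M,\tau^{-1}).
\end{equation}

By \eqref{diss} we have $\mathcal M\le Q(R)$. Hence $T_*=\infty$ by
Lemma~\ref{lem:cont}. Estimate \eqref{sep} and Lemma~\ref{lem:boot}, both with
$\tau/2$ in place of $\tau$, give \eqref{smooth}. For $\tau=1$ and $t$ larger than
some $T_0(R)$, estimate \eqref{diss} bounds $\mathcal M$ independently of $R$.
This gives \eqref{absorb} with $T_1=T_0+1$.

\subsection{End of the proof of Theorem~\ref{thm:main}}

Let $(u_0,A_0)\in\cX_R$, and let $(u_{0,n},A_{0,n})$ be its convolutions with
nonnegative mollifiers. Then $A_{0,n}\ge0$ and $\tr A_{0,n}<b$ at every point, so
these data are regular. The function $\sigma\mapsto\log(b/(b-\sigma))$ is convex,
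and Jensen's inequality shows that they belong to $\cX_R$.

The corresponding solutions are global and satisfy \eqref{smooth}, \eqref{absorb}
and \eqref{diss} uniformly in $n$. By the equations, their time derivatives of all
orders are also bounded for $t\ge\tau$. A subsequence therefore converges, with
all derivatives and locally uniformly in $\Omega\times(0,\infty)$, to a solution
that satisfies the same bounds. By \eqref{diss} and \eqref{m2}, the limit is a
global weak solution. The sequence is bounded in $C^{1/2}([0,1];\bV'\times H)$, so
the limit takes the initial value $(u_0,A_0)$.

Now let $(u_1,A_1)$ be this solution, and let $(u_2,A_2)$ be any weak solution
starting in $\cX$. By Lemma~\ref{lem:m}, $m_1+m_2$ is integrable up to $t=0$. We
apply Proposition~\ref{prop:stab} on $[s,t]$ and let $s\searrow0$, using the
continuity of weak solutions in $\bH\times H$. This proves uniqueness. Together
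with \eqref{diss}, it also proves \eqref{lip}. \qed

\subsection{The attractor}

We prove Theorem~\ref{thm:attr}. Let $\cB$ be the set of smooth elements of $\cX$
that satisfy the bounds in \eqref{absorb} for all $k$. It is compact in
$C^\infty(\Omega)$, so on $\cB$ the topology of $C^\infty(\Omega)$ coincides with
that of $\|\cdot\|_*$. The set $\cB$ is contained in some $\cX_R$ and absorbs every
$\cX_R$. By \eqref{lip}, each $S(t)$ is continuous on $\cB$ for the norm
$\|\cdot\|_*$. The usual construction \cite[Ch.~I]{Te} then shows that
\[
 \cA:=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}S(t)\cB}\ \subset\ \cB
\]
is nonempty, compact and invariant, and that it attracts every $\cX_R$ in
$C^\infty(\Omega)$.

It remains to bound the dimension. The difference $(U,Z)$ of two trajectories in
$\cA$ solves a linear parabolic system whose coefficients are uniformly bounded.
Testing it by $U$ and by $Z-\Delta Z$ gives
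\[
 \ddt\|U\|^2+\nu\|\nabla U\|^2\le c\big(\|U\|^2+\|Z\|^2\big),\qquad
 \ddt\|Z\|_V^2\le c\big(\|U\|_V^2+\|Z\|_V^2\big).
\]
Adding a small multiple of the second inequality to the first, we find that
\[
 \|U(1)\|^2+\|Z(1)\|_V^2\le c\big(\|U(s)\|^2+\|Z(s)\|_V^2\big)\qquad\text{for }0<s<1 .
\]
We integrate in $s$ and use \eqref{lip}. It follows that $S(1)$ is Lipschitz on
$\cA$ from $\bV'\times H$ to $\bH\times V$. Since $S(1)\cA=\cA$,
Lemma~\ref{lem:dim} applies. \qed

\section{Proof of Theorem~\ref{thm:other}}
\label{sec:other}

From now on only (A1) is assumed. We first prove weak-strong uniqueness.

\begin{lemma}\label{lem:ws}
A weak solution with a regular initial datum coincides with the regular solution
as long as both exist.
\end{lemma}

\begin{proof}
Let $(u_1,A_1)$ be the weak solution and $(u_2,A_2)$ the regular one. Fix $T<T_*$,
and set $U=u_1-u_2$ and $Z=A_1-A_2$. Choose $K$ such that $f_2\le K/2$ in
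$\Omega\times[0,T]$, and put $\zeta=(f_1-K)_+$. The function $\min\{f,K\}$ is a
Lipschitz function of the trace, and $\tr Z\ge b/K$ wherever $\zeta>0$. Hence
\begin{equation}\label{trunc}
 |f_1A_1-f_2A_2-\zeta A_1|\le C|Z|,\qquad\zeta\le C\zeta|Z| ,
\end{equation}
where $C$ may depend on $K$. Testing the difference equations by $U$ and $Z$, we
get
\begin{align*}
 \frac12\ddt\|U\|^2+\nu\|\nabla U\|^2
 &\le-\frac\eta\lambda\io\zeta A_1:\nabla U+C\io\big(|Z||\nabla U|+|\nabla u_2||U|^2\big),\\
 \frac12\ddt\|Z\|^2+\eps\|\nabla Z\|^2
 &\le C\io\big(|\nabla U|+\zeta+|\nabla A_2||U|+(1+|\nabla u_2|)|Z|\big)|Z| .
\end{align*}

Next we test equation \eqref{trace} for the weak solution by $\min\{\zeta,n\}$.
This is a nondecreasing Lipschitz function of $\sigma_1$. Its primitive vanishing
at $\sigma_1=0$ is nonnegative, and is zero at $t=0$. We integrate in time, let
$n\to\infty$ and use \eqref{trunc}. This gives
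\[
 \frac{\eta b}{2\lambda^2}\int_0^t\|\zeta\|^2
 \le\frac\eta\lambda\int_0^t\!\!\io\zeta A_1:\nabla U
 +C\int_0^t\!\!\io(1+|\nabla u_2|)\,\zeta|Z| .
\]
We add this to the time integrals of the two previous inequalities. The terms
containing $\zeta A_1:\nabla U$ cancel. By the inequalities of H\"older,
Ladyzhenskaya and Young,
\[
 \|U(t)\|^2+\|Z(t)\|^2\le C\int_0^t\big(1+\|\nabla u_2\|_4^4+\|\nabla A_2\|^2\big)
 \big(\|U\|^2+\|Z\|^2\big).
\]
The first factor is integrable by Lemma~\ref{lem:cont}, so $U=0$ and $Z=0$.
\end{proof}

\noindent{\bf Proof of (i).}
We apply Lemma~\ref{lem:m} from times at which $A\in V$. It shows that for almost
every $t_0>0$ one has $u(t_0)\in\bV$, $A(t_0)\in H^2$ and $f(t_0)\in H$. By
\eqref{sepb}, $(u,A)(t_0)$ is then a regular datum. By Lemma~\ref{lem:ws}, the
solution is regular on an interval $[t_0,t_0+T_*(t_0))$. Let $\mathcal O$ be the
union of the interiors of these intervals. Any such $t_0$ that is not in
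$\mathcal O$ is the left endpoint of a component of $\mathcal O$, and there are at
most countably many components. This proves (i).

\medskip\noindent{\bf Proof of (ii).}
With the constants of \eqref{maxreg}, set
\[
 c_*:=\frac1{4\max\{M_3,M_6\}} .
\]
By the proof of (i) and Lemma~\ref{lem:ws}, it suffices to show that regular
solutions are global. Suppose that $T_*<\infty$. Let $0<t_0<t<T_*$, with
$T_*-t_0\le1$, and let $\Sigma=\Omega\times(t_0,t)$. Constants denoted by $C$ may
depend on the solution and on $t_0$, but not on $t$.

For $q\in\{3,6\}$ we test \eqref{trace} by $f^{q-1}$. The convective term vanishes
and the diffusion term is nonnegative. Set $G=2\lambda|\nabla u|+1+2/b$. Since
$|A|\le b$,
\begin{equation}\label{fq}
 \frac{\lambda}{q-2}\ddt\io f^{q-2}+\io f^q\le\io f^{q-1}G
 \le\frac{q-1}q\io f^q+\frac1q\io G^q .
\end{equation}
Consequently, $\|f\|_{L^q(\Sigma)}\le2\lambda\|\nabla u\|_{L^q(\Sigma)}+C$. Let
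$X=\eta\lambda^{-1}fA-u\otimes u$. By \eqref{maxreg},
\[
 \|X\|_{L^q(\Sigma)}\le\frac{2\eta bM_q}{\nu}\|X\|_{L^q(\Sigma)}
 +\|u\otimes u\|_{L^q(\Sigma)}+C .
\]
As $\eta b\le c_*\nu$, the first coefficient is at most $1/2$, whence
\begin{equation}\label{Xq}
 \|X\|_{L^q(\Sigma)}\le2\|u\otimes u\|_{L^q(\Sigma)}+C .
\end{equation}
For $q=3$, the second estimate in \eqref{maxreg} now gives
\[
 \|u\|_{L^{12}(\Sigma)}\le c\,\|u\|_{L^4(\Sigma)}\|u\|_{L^{12}(\Sigma)}+C .
\]
By \eqref{diss}, $u\in L^4(\Omega\times(0,T_*))$. We can therefore fix $t_0$ so
close to $T_*$ that $c\|u\|_{L^4(\Sigma)}\le1/2$ for all $t<T_*$. Then
$\|u\|_{L^{12}(\Sigma)}\le C$. Taking $q=6$ in \eqref{Xq}, \eqref{maxreg} and
\eqref{fq}, we deduce that
\[
 \|\nabla u\|_{L^6(\Sigma)}+\|f\|_{L^6(\Sigma)}+\|f(t)\|_4\le C .
\]
Equation \eqref{trace} thus has the form
$\sigma_t-\eps\Delta\sigma=\dive G_1+G_2$, with $G_1=-\sigma u$ bounded in
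$L^{12}(\Sigma)$ and $G_2$ bounded in $L^6(\Sigma)$. For $0<r\le1$,
\[
 \|e^{\eps r\Delta}\dive G_1\|_{C^{1/2}}\le c\,r^{-5/6}\|G_1\|_{12},\qquad
 \|e^{\eps r\Delta}G_2\|_{C^{1/2}}\le c\,r^{-5/12}\|G_2\|_6 .
\]
The two powers of $r$ belong to $L^{12/11}(0,1)$ and $L^{6/5}(0,1)$, respectively.
Duhamel's formula then gives $\|\sigma(t)\|_{C^{1/2}}\le C$. By \eqref{sepa}, $f$
is bounded up to $T_*$, which contradicts Lemma~\ref{lem:cont}. \qed

\end{document}
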